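\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ab}{{\mathbb A}}
\newcommand{\Hb}{{\mathbb H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Qc}{{\mathcal Q}}
\newcommand{\Homc}{{\mathcal H}om}
\newcommand{\DB}{\underline{\Omega}^0}
\newcommand{\dlog}{d\log}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
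\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theor]{Remark}
\newtheorem{examp}[theor]{Example}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}

\title{The polar complex for singular varieties\\ and in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Gorchinskiy and Rosly, logarithmic top forms on subvarieties compute the cohomology of locally free sheaves on a smooth quasi-projective variety in characteristic zero. We prove this for every smooth variety over every perfect field, without resolution of singularities. We also determine what the complex of these forms, the polar complex, computes on a singular variety: it is Grothendieck dual to the Du Bois complex. Hence it is locally quasiisomorphic to the Cousin complex exactly when the singularities are Du Bois. The singular case is proved for all varieties in characteristic zero, and in positive characteristic whenever a hyperresolution exists, for instance in dimension at most three. The main new tool is a Bertini theorem for logarithmic forms on a tropical compactification of the graph of the logarithmic Gauss map.
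\end{abstract}

\section{Introduction}

This paper is about how much of coherent cohomology can be seen by differential forms with simple poles. Curves show what to expect. On a smooth projective curve over an algebraically closed field, the residues of such a form satisfy only one relation: their sum is zero. The characteristic plays no role here. Singularities do play a role. A generator of the dualizing sheaf of a nodal cubic has simple poles on the normalization, while for a cuspidal cubic it has a double pole.

In higher dimension the question is expressed by the {\it polar complex} $\Pol_\bullet(X,\F)$ of a locally free sheaf $\F$ on a variety $X$. Its term of degree $p$ is the direct sum, over irreducible $p$-dimensional subvarieties $Z$, of the spaces of logarithmic $p$-forms on $Z$ with values in $\F|_Z$. Its differential takes residues. Khesin and Rosly \cite{KR} introduced it for $\F=\OO_X$. Gorchinskiy and Rosly \cite[Theorem 3.4]{GR} proved that
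\begin{equation}\label{eq-smooth}
H_p(\Pol_\bullet(X,\F))\cong H^{d-p}(X,\omega_X\otimes\F),\qquad d=\dim X,
\end{equation}
under three hypotheses: the ground field has characteristic zero, $X$ is quasi-projective, and $X$ is smooth. The case of projective $X$ and $\F=\OO_X$ is due to Khesin, Rosly, and Thomas \cite{KRT}.

Our main result (Theorem~\ref{theor-main}) deals with all three hypotheses. First, \eqref{eq-smooth} holds for {\it every smooth variety over every perfect field}. Second, for {\it every variety in characteristic zero} we have
\begin{equation}\label{eq-sing}
H_p(\Pol_\bullet(X,\F))\cong \Ext^{-p}(\DB_X,\ \omega_X^\bullet\otimes\F),
\end{equation}
where $\DB_X$ is the Du Bois complex and $\omega_X^\bullet$ is the dualizing complex. For proper $X$ this says that polar homology is dual to $\Hb^p(X,\DB_X\otimes\F^\vee)$. The exact range of the comparison with the Cousin complex follows: on a quasi-projective variety in characteristic zero, the inclusion of the polar complex into the Cousin complex is a quasiisomorphism for all $\F$ if and only if $X$ has Du Bois singularities (Corollary~\ref{corol-DB}).

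In positive characteristic we prove \eqref{eq-sing} for every $X$ that has a hyperresolution, which is also what our definition of $\DB_X$ requires. This covers all varieties of dimension at most three. For arbitrary singular varieties of higher dimension in positive characteristic, \eqref{eq-sing} remains conditional on the existence of smooth proper birational models; see Remark~\ref{rmk-exist}.

Let us describe the method. In \cite{GR} logarithmic forms are defined on normal crossing models. We use valuations instead: a top form is polar if, at every valuation, it is a multiple of some $\dlog x_1\wedge\ldots\wedge\dlog x_n$ by an element of the valuation ring. The two definitions agree whenever a normal crossing model exists (Proposition~\ref{prop-compare}). Polar forms on an irreducible variety $Z$ make up a quasi-coherent sheaf $\LL_Z$. The central step is that $\LL_Z\otimes\E$ has no higher cohomology, for any $Z$ and any locally free $\E$ (Theorem~\ref{theor-acyclic}). This makes the whole problem local on $X$.

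To prove the vanishing, one has to allow given polar forms an extra pole along a very ample divisor in such a way that they stay polar. On a normal crossing model the usual Bertini theorem does this. Our observation is that a certain singular model serves equally well. Take the functions $x_1,\ldots,x_N$ that occur in the given forms, pass to the graph of the logarithmic Gauss map, and compactify it so that it meets all torus orbits in the expected dimension. A dimension count then gives the required transversality in every characteristic (Lemma~\ref{lemma-Bertini}).

Several ingredients come from earlier work. Measuring logarithmic forms by valuations is the point of view of Temkin \cite{Tem} and H\"ubner \cite{Hub}; see also Merici, R\"ulling, and Saito \cite{MRS}. The compactification is that of Tevelev \cite{Tev}. Local exactness is proved by Quillen's trick \cite{Q}, as in \cite{GR}, and the descent argument for singular varieties is a variant of Gillet's for envelopes \cite{Gil}. Rovinsky \cite{Rov} has recently obtained Gersten resolutions for integral sums of products of $\dlog$'s on smooth varieties in characteristic zero; those complexes compute Chow groups rather than coherent cohomology.

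The plan is as follows. Section~\ref{sect-log} treats residues and traces of logarithmic forms over valuation rings. Section~\ref{sect-main} defines the polar complex and states the main result. Section~\ref{sect-proof} proves it. Section~\ref{sect-further} gives consequences for the Cousin complex, for Hodge theory, and for normal crossing pairs.

\section{Logarithmic forms}\label{sect-log}

The ground field $k$ is {\it perfect}, of any characteristic. A variety is a reduced separated scheme of finite type over $k$. Locally free sheaves have finite rank. We write $X_{(p)}$ for the set of irreducible closed subvarieties of dimension $p$ in $X$. A function field is a finitely generated extension $K$ of $k$. If $K$ has transcendence degree $n$, then $\omega_K:=\Omega^n_{K/k}$ is one-dimensional over $K$, because $k$ is perfect.

Let $B$ be a prime divisor on a normal variety, with equation $t$ at its generic point. Both the variety and $B$ are smooth at that point. So a top form with at most a simple pole along $B$ has a residue in $\omega_{k(B)}$, given by $\res_B(\dlog t\wedge\gamma)=\gamma|_B$.

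We use the Grothendieck residue complex $(\K_X,\partial)$, that is, the Cousin complex of $\omega_X^\bullet$. It is indexed homologically. The following properties are standard; see \cite[Ch.~VI, VII]{Har}, the explicit construction in \cite{Yek}, and \cite[\S16]{Kunz} for traces of forms.
\begin{itemize}
\item[(R1)] For a finite, possibly inseparable, extension of function fields $K\subset L$ there is a $K$-linear map $\Tr_{L/K}\colon\omega_L\to\omega_K$. It is transitive, and it is the usual trace if $L/K$ is separable. If $K'/K$ is a separable finitely generated extension of transcendence degree $r$ and $L\otimes_KK'=\prod L_j$, then
$$
\textstyle\sum_j\Tr_{L_j/K'}(\eta\wedge\alpha)=\eta\wedge\Tr_{L/K}\alpha,\qquad \eta\in\Omega^r_{K'/k},\quad\alpha\in\omega_L .
$$
\item[(R2)] The complex $\K_X$ consists of injective quasi-coherent sheaves, represents $\omega_X^\bullet$, and is compatible with restriction to open subsets. The term $\K_{X,p}$ is a direct sum of constant sheaves on the subvarieties $Z\in X_{(p)}$, and the summand of $Z$ has socle $\omega_{k(Z)}$. If $X$ is smooth of pure dimension $d$, then $\K_X$ is a resolution of $\omega_X\subset\K_{X,d}$.
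\item[(R3)] A proper morphism $f\colon Y\to X$ gives a morphism of complexes $f_*\K_Y\to\K_X$, the trace of Grothendieck duality. It is compatible with composition, and we denote it by $f_*$. On $\omega_{k(Z)}$ it equals $\Tr_{k(Z)/k(f(Z))}$ if $\dim f(Z)=\dim Z$, and zero otherwise.
\item[(R4)] If $X$ is normal and irreducible, and $\alpha\in\omega_{k(X)}$ has at most a simple pole along a prime divisor $B$, then the $B$-component of $\partial\alpha$ is $\res_B\alpha$.
\end{itemize}
Conventions for $\partial$ differ by a sign in each degree, and we fix the signs by (R4).

A {\it symbol} in a function field $K$ of transcendence degree $n$ is a top form
$$
\xi=\dlog x_1\wedge\ldots\wedge\dlog x_n,\qquad x_i\in K^* .
$$
For $n=0$ the only symbol is $1$. Valuation rings are always assumed to contain $k$, and they may have any rank. For a valuation ring $V$ of $K$, let $\Lambda(V)\subset\omega_K$ be the $V$-module spanned by all symbols. The modules $V\xi$ are totally ordered by inclusion, so
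\begin{equation}\label{eq-union}
\Lambda(V)=\textstyle\bigcup_\xi V\xi .
\end{equation}

The first lemma is well known. Its second part is the argument of Bass and Tate \cite{BT}.

\begin{lemma}\label{lemma-symbols}
\hspace{0cm}
\begin{itemize}
\item[(i)] Along a prime divisor $B$ on a normal variety, a symbol has at most a simple pole. Its residue is a $\Z$-linear combination of symbols in $k(B)$.
\item[(ii)] For a finite extension $K\subset L$, the trace of a symbol in $L$ is a $\Z$-linear combination of symbols in $K$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), write $x_i=t^{m_i}u_i$ with $u_i$ a unit along $B$, and expand.

For (ii), use induction on $m=[L:K]$. By transitivity we may assume that $L=K[t]/(q)$ and $m\geqslant2$. Represent the entries of a symbol $\xi$ by polynomials $g_1,\ldots,g_n$ of degree less than $m$, and put
$$
\eta=\dlog q\wedge\dlog g_1\wedge\ldots\wedge\dlog g_n\in\omega_{K(t)} .
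$$
Apply (R3) and (R4) to $Z\times\P^1\to Z$, where $Z$ is a normal model of $K$. This gives $\sum_y\Tr_{k(y)/K}\res_y\eta=0$, the sum being over the closed points of $\P^1_K$. The residue at $q=0$ is $\xi$. Every other pole is a zero of some $g_i$ or the point at infinity, so it has degree less than $m$. We conclude by (i) and induction.
\end{proof}

\begin{lemma}\label{lemma-res}
Let $B$ be a prime divisor on a normal irreducible variety $Z$. Let $\bar V$ be a valuation ring of $k(B)$ and let $V\subset\OO_{Z,B}$ be its preimage, which is a valuation ring of $k(Z)$. Then any $\alpha\in\Lambda(V)$ has at most a simple pole along $B$, and $\res_B\alpha\in\Lambda(\bar V)$.
\end{lemma}
\begin{proof}
Write $\alpha=a\xi$ with $a\in V$. Then $\res_B\alpha=a|_B\cdot\res_B\xi$ with $a|_B\in\bar V$, and Lemma~\ref{lemma-symbols}(i) applies.
\end{proof}

The next lemma allows wild ramification, inseparability, and defect.

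\begin{lemma}\label{lemma-trace}
Let $K\subset L$ be a finite extension of function fields and $V$ a valuation ring of $K$. If $\alpha\in\Lambda(W)$ for every extension $W$ of $V$ to $L$, then $\Tr_{L/K}\alpha\in\Lambda(V)$.
\end{lemma}
\begin{proof}
The rings $W$ are the localizations at maximal ideals of the integral closure $R$ of $V$ in $L$. A torsion-free $R$-module is the intersection of these localizations, so $\alpha$ lies in the $R$-span of the symbols. We may thus assume that $\alpha=a\xi$, with $\xi$ a symbol and $a$ a root of a polynomial $q=t^m+ct^{m-1}+\ldots\in V[t]$, $m\geqslant2$. Write $q/(t-a)=\sum_j b_jt^j$, so that $b_{m-1}=1$ and $b_{m-2}=a+c$. Put
$$
\eta=\Tr_{L(t)/K(t)}\bigl(\dlog(t-a)\wedge\xi\bigr).
$$
By (R1),
\begin{equation}\label{eq-qeta}
q\eta=\textstyle\sum_jt^j\,dt\wedge\Tr_{L/K}(b_j\xi).
\end{equation}

Let $V'\subset K(t)$ be the Gauss extension of $V$. Thus $V'\cap K[t]=V[t]$, and a polynomial $g=\sum g_jt^j\in V[t]$ with some unit coefficient is invertible in $V'$. Such polynomials together with $K^*$ generate $K(t)^*$, and
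$$
\dlog g=\frac{\partial g/\partial t}{g}\,dt+\sum_{g_j\ne0}\frac{g_jt^j}{g}\,\dlog g_j .
$$
Hence every symbol in $K(t)$ is a $V'$-linear combination of forms $dt\wedge\xi_0$ with $\xi_0$ a symbol in $K$. By Lemma~\ref{lemma-symbols}(ii) and \eqref{eq-union}, we get $q\eta=\phi\,dt\wedge\xi_0$ for a single symbol $\xi_0\neq0$ and some $\phi\in V'$. Equation \eqref{eq-qeta} shows that $\phi$ is a polynomial, so $\phi\in V[t]$. Therefore $\Tr(b_j\xi)\in V\xi_0$ for all $j$. Since $a=b_{m-2}-cb_{m-1}$, we obtain $\Tr(a\xi)\in V\xi_0$.
\end{proof}

\section{Statement of the main result}\label{sect-main}

\subsection{The polar complex}

For an irreducible variety $Z$, let $\Val(Z)$ be the set of valuation rings of $k(Z)$ that have a center on $Z$.

\begin{defin}\label{defin-polar}
The sheaf of {\it polar forms} on an irreducible variety $Z$ is the $\OO_Z$-submodule $\LL_Z$ of the constant sheaf $\omega_{k(Z)}$ given on non-empty open subsets by
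$$
\LL_Z(U):=\textstyle\bigcap_{V\in\Val(U)}\Lambda(V).
$$
For a locally free sheaf $\E$ on $Z$, put $\Pol_Z(\E):=H^0(Z,\LL_Z\otimes\E)$.
\end{defin}

Every symbol is a global section of $\LL_Z$. For a proper birational morphism $f\colon Z'\to Z$ of irreducible varieties, the valuative criterion gives
\begin{equation}\label{eq-birat}
f_*\LL_{Z'}=\LL_Z .
\end{equation}

\begin{prop}\label{prop-compare}
Let $f\colon Z'\to Z$ be proper and birational, with $Z'$ smooth, and let $D\subset Z'$ be a simple normal crossing divisor. A section of $\omega_{Z'}\otimes f^*\E$ over $Z'\smallsetminus D$ belongs to $\Pol_Z(\E)$ if and only if it belongs to $H^0(Z',\omega_{Z'}(D)\otimes f^*\E)$. In particular, in characteristic zero $\Pol_Z(\E)$ is the space defined in \cite[Definition 3.1]{GR}.
\end{prop}
\begin{proof}
By \eqref{eq-birat} we may take $Z'=Z$, and then work locally with $\E=\OO_Z$. Polar forms have at most simple poles by Lemma~\ref{lemma-symbols}(i). Conversely, let $t_1,\ldots,t_n$ be parameters at a closed point such that $D$ is given by $t_1\cdots t_r=0$. Near this point $\omega_Z(D)$ is generated by the polar form $t_{r+1}\cdots t_n\,\dlog t_1\wedge\ldots\wedge\dlog t_n$.

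The space in \cite{GR} is the union of the spaces $H^0(Z',\omega_{Z'}(D)\otimes f^*\E)$ over all $(Z',D)$. By Hironaka's theorem \cite{Hir}, any rational form is regular on $Z'\smallsetminus D$ for some such pair. This gives the last assertion.
\end{proof}

For any variety $X$, put
$$
\Pc_{X,p}:=\textstyle\bigoplus_{Z\in X_{(p)}}\LL_Z\ \subset\ \K_{X,p}\,.
$$

\begin{prop}\label{prop-subcomplex}
These sheaves form a subcomplex $\Pc_X\subset\K_X$. For a proper morphism $f\colon Y\to X$, the trace maps $f_*\Pc_Y$ to $\Pc_X$.
\end{prop}
\begin{proof}
Let $Z'\to Z$ be a proper surjective generically finite morphism of irreducible varieties, and let $U\subset Z$ be open. Every extension to $k(Z')$ of a ring in $\Val(U)$ has a center over $U$. So the second assertion follows from (R3) and Lemma~\ref{lemma-trace}.

For the first, replace $X$ by an open subset and take $\alpha\in\LL_Z(Z)$. Let $\nu\colon\widetilde Z\to Z$ be the normalization. By (R3) and (R4),
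\begin{equation}\label{eq-boundary}
\partial\alpha=\textstyle\sum_{B}\Tr_{k(B)/k(\nu(B))}\res_B\alpha ,
\end{equation}
where $B$ runs over the prime divisors of $\widetilde Z$. If $\bar V\in\Val(B)$, then its preimage in $\OO_{\widetilde Z,B}$ lies in $\Val(\widetilde Z)$. Hence $\res_B\alpha$ is polar on $B$ by Lemma~\ref{lemma-res}, and its trace is polar by the second assertion.
\end{proof}

\begin{defin}
The {\it polar complex} of a locally free sheaf $\F$ on $X$ is
$$
\Pol_\bullet(X,\F):=H^0(X,\Pc_X\otimes\F),\qquad\text{so that}\qquad
\Pol_p(X,\F)=\textstyle\bigoplus_{Z\in X_{(p)}}\Pol_Z(\F|_Z).
$$
We abbreviate $\Pol_\bullet(X,\OO_X)$ to $\Pol_\bullet(X)$.
\end{defin}

By Proposition~\ref{prop-compare} and \eqref{eq-boundary}, in characteristic zero this is the complex of \cite{GR}, for singular as well as smooth $X$.

\subsection{Hyperresolutions and the main theorem}

\begin{defin}\label{defin-hyper}
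A {\it hyperresolution} of $X$ is an augmented semi-simplicial variety $\varepsilon\colon X_\bullet\to X$ such that each $X_m$ is smooth over $k$ and proper over $X$, $X_m=\varnothing$ for $m\gg0$, and for every function field $K$ the complex
$$
\ldots\to\Z[X_1(K)]\to\Z[X_0(K)]\to\Z[X(K)]\to0
$$
is exact. Given a hyperresolution, we put $\DB_X:=R\varepsilon_*\OO_{X_\bullet}$.
\end{defin}

\begin{rmk}\label{rmk-exist}
The cubical hyperresolutions of \cite[Exp.~I]{GNPP}, viewed as semi-simplicial varieties, are of this kind; see also \cite[Ch.~5]{PS}. Indeed, they are obtained by splicing squares formed by a proper morphism $Y'\to Y$, a closed subset $C\subset Y$ outside which it is an isomorphism, and the preimage $C'$ of $C$. Each such square gives an exact sequence
$$
0\to\Z[C'(K)]\to\Z[Y'(K)]\oplus\Z[C(K)]\to\Z[Y(K)]\to0 .
$$
In characteristic zero the resulting complex $\DB_X$ is the Du Bois complex \cite{DB}.

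The characteristic enters the construction only through the following statement: every irreducible variety of dimension at most $\dim X$ receives a proper birational morphism from a smooth variety. Thus hyperresolutions exist in characteristic zero \cite{Hir}, and in any characteristic if $\dim X\leqslant3$ \cite{CP}. A proof of resolution in large characteristic is sketched in \cite{PSch}, which also reports an announcement covering all characteristics. Nothing below relies on either.
\end{rmk}

\begin{theor}\label{theor-main}
Let $X$ be a variety over a perfect field and $\F$ a locally free sheaf on $X$.
\begin{itemize}
\item[(i)] The natural map $H_p(\Pol_\bullet(X,\F))\to\Hb^{-p}(X,\Pc_X\otimes\F)$ is an isomorphism.
\item[(ii)] If $X$ is smooth of pure dimension $d$, then $\Pc_X\subset\K_X$ is a quasiisomorphism, and there is a canonical isomorphism
$$
H_p(\Pol_\bullet(X,\F))\cong H^{d-p}(X,\omega_X\otimes\F).
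$$
\item[(iii)] Suppose that $X$ has a hyperresolution, as it does if ${\rm char}\,k=0$ or $\dim X\leqslant3$. Then there is a canonical isomorphism in the derived category
$$
\Pc_X\cong R\Homc(\DB_X,\omega_X^\bullet),
$$
under which the inclusion $\Pc_X\subset\K_X$ is dual to $\OO_X\to\DB_X$. Consequently,
$$
H_p(\Pol_\bullet(X,\F))\cong\Ext^{-p}(\DB_X,\ \omega_X^\bullet\otimes\F).
$$
\end{itemize}
\end{theor}

By biduality, (iii) shows in particular that $\DB_X$ does not depend on the hyperresolution, in any characteristic.

\begin{examp}
Let $X$ be a cuspidal cubic. The normalization $\nu\colon\P^1\to X$ is bijective on $K$-points for all $K$, so it is a hyperresolution and $\DB_X=\nu_*\OO_{\P^1}$. Accordingly, $\Pol_\bullet(X)=\Pol_\bullet(\P^1)$ has $H_1=0$, whereas $H^0(X,\omega_X)=k$. Thus \eqref{eq-smooth} itself can fail on a singular variety.
\end{examp}

\section{Proof of the main result}\label{sect-proof}

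\subsection{Sheaves of polar forms}

The proof has a global part and a local part.

\begin{theor}\label{theor-acyclic}
For any irreducible variety $Z$ and any locally free sheaf $\E$ on $Z$, we have $H^i(Z,\LL_Z\otimes\E)=0$ for all $i>0$.
\end{theor}

\begin{theor}\label{theor-local}
For a smooth variety $X$ of pure dimension $d$, the sequence
$$
0\to\omega_X\to\Pc_{X,d}\to\Pc_{X,d-1}\to\ldots\to\Pc_{X,0}\to0
$$
is exact.
\end{theor}

Cohomology on a Noetherian space commutes with direct sums. So Theorem~\ref{theor-acyclic} says that $\Pc_X\otimes\F$ is a bounded complex of acyclic sheaves, which gives Theorem~\ref{theor-main}(i). Part (ii) then follows from Theorem~\ref{theor-local} and (R2). Part (iii) is deduced in Subsection~\ref{subsect-sing}.

Note that $\Pc_X$ differs from the complex of flabby sheaves used in \cite{GR}. A section of $\LL_Z$ over $U$ is subject to no condition along $Z\smallsetminus U$. This is why we obtain $\OO_Z$-modules.

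\begin{lemma}\label{lemma-sheaf}
Let $Z$ be an irreducible variety.
\begin{itemize}
\item[(i)] For $\alpha\in\LL_Z(U)$ there are symbols $\xi_1,\ldots,\xi_r$ such that every $V\in\Val(U)$ satisfies $\alpha\in V\xi_j$ for some $j$.
\item[(ii)] If $Z$ is normal and symbols $\xi_1,\ldots,\xi_r$ generate an invertible subsheaf $\Gc\subset\LL_Z$, then $\Gc(U)=\bigcap_{V\in\Val(U)}\sum_jV\xi_j$.
\item[(iii)] The sheaf $\LL_Z$ is quasi-coherent.
\item[(iv)] The pull-back of $\LL_Z$ to $Z_{\bar k}$ is $\bigoplus_j\LL_{Z_j}$, where $Z_j$ are the irreducible components of $Z_{\bar k}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The Riemann--Zariski space $\Val(U)$ is quasi-compact in the topology generated by the sets $\{V\mid a\in V\}$, $a\in k(Z)$ \cite[Ch.~VI, \S17]{ZS}. By \eqref{eq-union} it is covered by the sets $\{V\mid\alpha/\xi\in V\}$, where $\xi$ runs over non-zero symbols.

(ii) A normal domain is the intersection of the valuation rings of its fraction field that contain it.

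(iii) Let $U$ be affine, $0\ne g\in\OO(U)$, and $\alpha\in\LL_Z(U_g)$. We need $g^m\alpha\in\LL_Z(U)$ for some $m$. Choose symbols for $\alpha$ as in (i), and a normalized blow-up $U'\to U$ on which they generate an invertible sheaf $\Gc$. By (ii), $\alpha$ is a section of $\Gc$ over the preimage of $U_g$. Hence for large $m$ we have $g^m\alpha\in\Gc(U')\subset\LL_{U'}(U')=\LL_Z(U)$.

(iv) By (iii) we may assume that $Z$ is affine and compare global sections inside $\omega_{k(Z)}\otimes_k\bar k=\bigoplus_j\omega_{\bar k(Z_j)}$. Polar forms pull back to polar forms, since valuations restrict to subfields. Conversely, let $\alpha$ be polar on each $Z_j$. Choose a finite extension $k'/k$ over which the $Z_j$, the form $\alpha$, and the entries of the symbols given by (i) are defined. Valuations extend along algebraic extensions, so $\alpha$ is polar on each component of $Z_{k'}$. Let $(e_i)$ and $(e_i^*)$ be bases of $k'/k$ dual under the trace form. Then $\alpha=\sum_i\Tr(e_i^*\alpha)\otimes e_i$, and each $\Tr(e_i^*\alpha)$ is polar on $Z$ by Proposition~\ref{prop-subcomplex}.
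\end{proof}

\subsection{Two geometric lemmas}

In this subsection $k$ is algebraically closed and $T={\mathbb G}_m^N$. The first lemma is a variant of Tevelev's construction of tropical compactifications \cite{Tev}, with an extra projective factor.

\begin{lemma}\label{lemma-tropical}
Let $P$ be a projective toric compactification of $T$, let $G$ be a projective variety, and let $Y^\circ\subset T\times G$ be an irreducible closed subvariety of dimension $n$. There is a smooth projective toric compactification $S$ of $T$, with a morphism $S\to P$ extending the identity of $T$, such that the closure $Y$ of $Y^\circ$ in $S\times G$ satisfies
$$
\dim\bigl(Y\cap(O\times G)\bigr)\leqslant n-c
$$
for every $T$-orbit $O\subset S$ of codimension $c$.
\end{lemma}
\begin{proof}
Let $\bar Y$ be the closure of $Y^\circ$ in $P\times G$. Let ${\mathcal H}$ be the projective Hilbert scheme of subschemes of $P\times G$ with the same Hilbert polynomial as $\bar Y$. The torus acts on it by $u\cdot[W]=[u^{-1}W]$. The orbit of $(1,[\bar Y])$ in $P\times{\mathcal H}$ is isomorphic to $T$, so the normalization of its closure is a projective toric variety. Let $S$ be a projective toric resolution of this variety. It is obtained by subdividing a fan and exists in any characteristic.

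Pull back the universal family to a closed subscheme ${\mathcal W}\subset S\times P\times G$. Its fibers over $S$ have dimension $n$, and the fiber over $u\in T$ is $u^{-1}\bar Y$. The morphism
$$
Y\times T\to S\times P\times G,\qquad ((s,g),u)\mapsto(u^{-1}s,\,u,\,g),
$$
is injective. It maps $Y^\circ\times T$ into ${\mathcal W}$, hence by density it maps $Y\times T$ into ${\mathcal W}$. It sends $(Y\cap(O\times G))\times T$ to the part of ${\mathcal W}$ over $O$, which has dimension at most $n+N-c$. The inequality follows.
\end{proof}

Now let $K$ be a function field of transcendence degree $n\geqslant1$, generated over $k$ by $x_1,\ldots,x_N\in K^*$. These functions define a $K$-point of $T$. The forms $\dlog x_i$ define a surjection $K^N\to\Omega^1_{K/k}$, hence a $K$-point of the Grassmannian $G$ of $n$-dimensional quotients of $k^N$. Let $Y^\circ$ be the closure of the resulting point of $T\times G$. This is the graph of the logarithmic Gauss map, and its function field is $K$.

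For a given $P$, choose $S$ and $Y$ by Lemma~\ref{lemma-tropical}, and let $\pi\colon Y\to S$ be the projection. The pull-back of the universal quotient bundle to $Y$ embeds in its generic fiber, so it equals
$$
\Qc=\textstyle\sum_i\OO_Y\,\dlog x_i\subset\Omega^1_{K/k}.
$$
Thus $\Qc$ is locally free. The invertible sheaf $\Gc:=\det\Qc\subset\LL_Y$ is generated by the symbols with entries among the $x_i$.

\begin{lemma}\label{lemma-Bertini}
Let ${\mathcal A}$ be a very ample invertible sheaf on $S$. A general divisor $H\in|{\mathcal A}|$ does not contain $\pi(Y)$, and
$$
\Gc(\pi^*H)\subset\LL_Y .
$$
\end{lemma}
\begin{proof}
Let $\Delta=S\smallsetminus T$. It is a simple normal crossing divisor, and $\Omega^1_S(\log\Delta)$ is free on the $\dlog$'s of the coordinates of $T$. Pull-back of forms therefore gives maps
$$
\pi^*\Omega^1_S\to\pi^*\Omega^1_S(\log\Delta)\twoheadrightarrow\Qc .
$$
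Let $y\in Y$ be a closed point such that $s=\pi(y)$ lies in an orbit of codimension $c$. Exactly $c$ components of $\Delta$ pass through $s$. So on the fibers at $y$ the first map has cokernel of dimension $c$, and the composite $\delta_y\colon{\mathfrak m}_s/{\mathfrak m}_s^2\to\Qc|_y$ has rank at least $n-c$.

Call a section of ${\mathcal A}$ {\it bad at $y$} if its local equation $h$ satisfies $h(s)=0$ and $\delta_y(dh)=0$. This is a closed condition on $Y\times H^0(S,{\mathcal A})$. Since ${\mathcal A}$ is very ample, its sections surject onto $\OO_{S,s}/{\mathfrak m}_s^2$. Hence the sections bad at $y$ form a linear subspace of codimension at least $n-c+1$. By Lemma~\ref{lemma-tropical}, the points $y$ over the given orbit form a variety of dimension at most $n-c$. There are finitely many orbits, so a general section is nowhere bad.

Let $H$ be the divisor of such a section. It does not contain $\pi(Y)$, for otherwise the section would be bad everywhere. Away from $\pi^*H$ there is nothing to prove. At a closed point $y\in\pi^*H$, the form $dh$ is non-zero in $\Qc|_y$. So near $y$ the sheaf $\Qc$ has a basis $dh,\dlog x_{i_2},\ldots,\dlog x_{i_n}$. Then $\Gc(\pi^*H)$ is generated near $y$ by
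$$
\dlog h\wedge\dlog x_{i_2}\wedge\ldots\wedge\dlog x_{i_n},
$$
which is a symbol.
\end{proof}

\subsection{Vanishing of higher cohomology}

\begin{proof}[Proof of Theorem~\ref{theor-acyclic}]
By Lemma~\ref{lemma-sheaf}(iv) and flat base change we may assume that $k$ is algebraically closed. We may also assume that $\dim Z\geqslant1$.

\smallskip
{\it The projective case.} The quasi-coherent sheaf $\LL_Z$ is the filtered union of its coherent subsheaves, and cohomology commutes with filtered unions. So it suffices to embed any coherent subsheaf ${\mathcal C}\subset\LL_Z$ in a subsheaf ${\mathcal C}'\subset\LL_Z$ with $H^i(Z,{\mathcal C}'\otimes\E)=0$ for $i>0$.

Embed $Z$ in $\P^M$ so that it lies in no coordinate hyperplane, and let $x_1,\ldots,x_M\in k(Z)^*$ be the affine coordinates. Choose finitely many generators of ${\mathcal C}$ on each member of a finite affine covering, and apply Lemma~\ref{lemma-sheaf}(i) to each of them. Let $x_{M+1},\ldots,x_N$ be all the entries of the symbols obtained. Construct $S$, $Y$, and $\Gc$ as above from $x_1,\ldots,x_N$ and $P=\P^M\times(\P^1)^{N-M}$.

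Let $\widetilde Y$ be the normalization of $Y$, and put $Y_0:=\pi(Y)\subset S$. We have proper birational morphisms
$$
\widetilde Y\xrightarrow{\ \nu\ }Y\xrightarrow{\ \pi\ }Y_0\xrightarrow{\ \varphi\ }Z,
$$
where $\varphi$ is induced by $S\to P\to\P^M$. Let $\Mc:=(\pi\nu)_*\nu^*\Gc$, a coherent sheaf on $Y_0$. By Lemma~\ref{lemma-sheaf}(ii) on $\widetilde Y$ and the choice of the $x_i$, we have ${\mathcal C}\subset\varphi_*\Mc$.

By Serre vanishing, there is a very ample ${\mathcal A}$ on $S$ such that
$$
R^i\varphi_*(\Mc\otimes{\mathcal A})=0,\qquad H^i(Y_0,\Mc\otimes{\mathcal A}\otimes\varphi^*\E)=0\qquad(i>0).
$$
Take $H\in|{\mathcal A}|$ as in Lemma~\ref{lemma-Bertini}. Local generators of $\Gc(\pi^*H)$ remain polar on $\widetilde Y$. So the projection formula and \eqref{eq-birat} give
$$
\Mc\subset\Mc(H)=(\pi\nu)_*\nu^*\bigl(\Gc(\pi^*H)\bigr)\subset\LL_{Y_0}.
$$
Thus ${\mathcal C}':=\varphi_*(\Mc(H))$ lies between ${\mathcal C}$ and $\LL_Z$. By the Leray spectral sequence, ${\mathcal C}'\otimes\E$ has no higher cohomology.

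\smallskip
{\it The quasi-projective case.} We extend $\E$ to a compactification as in \cite[Subsection 4.6]{GR}. For $Z\subset\P^M$, some twist $\E(r)$ is a quotient of a trivial bundle, which defines a morphism from $Z$ to a Grassmannian. The sheaf $\E$ extends to a locally free sheaf on the closure of $Z$ in the product of $\P^M$ and this Grassmannian. After blowing up the boundary, we get an open embedding $j\colon Z\to\bar Z$ into an irreducible projective variety, a locally free extension $\bar\E$, and an effective Cartier divisor $D$ with support $\bar Z\smallsetminus Z$. Since $j$ is affine and $\LL_{\bar Z}$ is quasi-coherent,
$$
H^i(Z,\LL_Z\otimes\E)=\varinjlim_mH^i(\bar Z,\LL_{\bar Z}\otimes\bar\E(mD))=0,\qquad i>0 .
$$

\smallskip
{\it The general case.} By Chow's lemma there is a proper birational morphism $f\colon Z'\to Z$ with $Z'$ irreducible and quasi-projective. The previous case, applied to the preimages of open subsets of $Z$, gives $R^if_*\LL_{Z'}=0$ for $i>0$. With \eqref{eq-birat} this yields $H^i(Z,\LL_Z\otimes\E)=H^i(Z',\LL_{Z'}\otimes f^*\E)=0$ for $i>0$.
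\end{proof}

\subsection{Local exactness}

We use Quillen's trick as in \cite[Subsection 4.4]{GR}. Here it is needed only on an affine variety and with trivial coefficients.

\begin{proof}[Proof of Theorem~\ref{theor-local}]
We have $\omega_X\subset\Pc_{X,d}$ by Proposition~\ref{prop-compare}, and $\omega_X$ is the kernel of $\partial$ on $\K_{X,d}$. This gives exactness in degree $d$. For $p<d$ we may assume that $X$ is affine and irreducible. Given $x\in X$ and a cycle $\alpha\in\Pol_p(X)$, we must show that $\alpha$ is a boundary near $x$.

The support of $\alpha$ lies in the zero set $Z$ of a non-zero function, so $\alpha$ is a cycle in $\Pol_p(Z)$. By \cite[\S7, Lemma 5.12]{Q}, which holds over any field, there is a morphism $X\to\Ab^{d-1}$ that is finite on $Z$ and smooth on an affine neighborhood $U$ of $x$. Put
$$
Y:=Z\times_{\Ab^{d-1}}U,\qquad\rho\colon Y\to Z,\qquad\psi\colon Y\to U .
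$$
Then $\psi$ is finite and $\rho$ is smooth of relative dimension one. The diagonal $\sigma\colon Z\cap U\to Y$ is a closed embedding, and its image is a Cartier divisor. This divisor is principal on the semi-local scheme $Y\times_U\Spec\OO_{X,x}$. After shrinking $U$, but not $Z$, we may assume that its ideal is generated by a function $t\in\OO(Y)$.

Let $A\in Z_{(q)}$ and $\beta\in\LL_A(A)$. Each component of $\rho^{-1}(A)$ has dimension $q+1$ and dominates $A$, and $t$ does not vanish identically on it. A valuation with a center on such a component restricts to a valuation with a center on $A$. Hence
$$
s(\beta):=\dlog t\wedge\rho^*\beta
$$
is polar on each component. This defines maps $s\colon\Pol_q(Z)\to\Pol_{q+1}(Y)$. We claim that
\begin{equation}\label{eq-homotopy}
\partial s(\beta)=\sigma_*(\beta|_U)-s(\partial\beta).
\end{equation}

Let $\widetilde A$ be the normalization of $A$. The variety $\widetilde A\times_ZY$ is smooth over $\widetilde A$, so it is the normalization of $\rho^{-1}(A)$. We compute the left side of \eqref{eq-homotopy} on it by \eqref{eq-boundary}. Poles of $s(\beta)$ are of two kinds.

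The first is the divisor $t=0$. It maps isomorphically onto the preimage of $U$ in $\widetilde A$, and the residue along it is $\beta$. This contributes $\sigma_*(\beta|_U)$.

The others are the components of $B\times_ZY$ for prime divisors $B\subset\widetilde A$. At their generic points $t$ is a unit, and an equation of $B$ remains a uniformizer. So the residue is $-\dlog t\wedge\rho^*\res_B\beta$. Let $B_0$ be the image of $B$ in $Z$, and let $C$ be a component of $\rho^{-1}(B_0)$. The extension $k(C)/k(B_0)$ is separable, and the components of $B\times_ZY$ over $C$ correspond to the factors of $k(B)\otimes_{k(B_0)}k(C)$. By (R1), their total contribution on $C$ is
$$
-\dlog t\wedge\rho^*\Tr_{k(B)/k(B_0)}\res_B\beta .
$$
Summing over $B$ and $C$ gives $-s(\partial\beta)$, which proves \eqref{eq-homotopy}.

Finally, $\psi\sigma$ is the inclusion $Z\cap U\subset U$ and $\partial\alpha=0$. So $\alpha|_U=\partial(\psi_*s(\alpha))$, and the chain $\psi_*s(\alpha)$ is polar by Proposition~\ref{prop-subcomplex}.
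\end{proof}

This completes the proof of Theorem~\ref{theor-main}(i) and (ii).

\subsection{A reduction to the smooth case}\label{subsect-sing}

The polar complex satisfies descent for hyperresolutions term by term; compare \cite{Gil}.

\begin{lemma}\label{lemma-descent}
For a hyperresolution $X_\bullet\to X$ and any $p$, the complex
$$
\ldots\to\Pol_p(X_1)\to\Pol_p(X_0)\to\Pol_p(X)\to0
$$
is exact.
\end{lemma}
\begin{proof}
Let ${\mathfrak F}$ be the category of function fields $K$ equipped with a $k$-morphism $\Spec K\to X$. Its arrows are the field embeddings compatible with these morphisms. A variety $Y$ over $X$ defines a functor from ${\mathfrak F}$ to abelian groups,
$$
\Z_Y(K):=\Z[\Hom_X(\Spec K,Y)]=\textstyle\bigoplus_{y\in Y}\Z[\Hom_{\mathfrak F}(k(y),K)] .
$$
By the Yoneda lemma, $\Z_Y$ is a projective object in the category of such functors. The complex in Definition~\ref{defin-hyper} is a direct sum of subcomplexes indexed by $X(K)$, so the bounded complex $\Z_{X_\bullet}\to\Z_X\to0$ is exact. Being a complex of projectives, it is contractible.

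Define a contravariant functor $M$ on ${\mathfrak F}$ as follows. If $K$ has transcendence degree $p$, let $M(K)=\bigcap_V\Lambda(V)$, where $V$ runs over the valuation rings of $K$ such that $\Spec K\to X$ extends to $\Spec V$. Otherwise let $M(K)=0$. Embeddings between fields of transcendence degree $p$ act by the trace, which is legitimate by Lemma~\ref{lemma-trace}. All other embeddings act by zero.

If $Y$ is proper over $X$, the valuative criterion gives
$$
M\otimes_{\mathfrak F}\Z_Y=\textstyle\bigoplus_{y\in Y}M(k(y))=\Pol_p(Y),
$$
and a morphism over $X$ induces the push-forward described in (R3). The additive functor $M\otimes_{\mathfrak F}-$ preserves contractibility, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theor-main}(iii)]
Write $\varepsilon_m\colon X_m\to X$. By Proposition~\ref{prop-subcomplex} we have a commutative square of complexes
$$
\begin{array}{ccc}
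\Tot(\varepsilon_{\bullet*}\Pc_{X_\bullet})&\longrightarrow&\Tot(\varepsilon_{\bullet*}\K_{X_\bullet})\\
\downarrow&&\downarrow\\
\Pc_X&\longrightarrow&\K_X\,.
\end{array}
$$
A hyperresolution restricts to a hyperresolution of any open $U\subset X$. So the left arrow is a quasiisomorphism by Lemma~\ref{lemma-descent}. The top arrow is a quasiisomorphism by parts (i) and (ii), applied to the components of the smooth varieties $\varepsilon_m^{-1}(U)$.

It remains to identify the right arrow. Let ${\mathcal I}_m$ be the Godement resolution of $\OO_{X_m}$, canonically truncated in one fixed degree larger than all $\dim X_m$. These resolutions are functorial for the face maps, and $\DB_X=\Tot(\varepsilon_{\bullet*}{\mathcal I}_\bullet)$. Consider the maps
$$
\varepsilon_{m*}\K_{X_m}\longleftarrow\varepsilon_{m*}\Homc({\mathcal I}_m,\K_{X_m})\longrightarrow\Homc(\varepsilon_{m*}{\mathcal I}_m,\K_X).
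$$
The first is a quasiisomorphism because $\K_{X_m}$ is a bounded complex of injectives. The second is induced by the trace and is a quasiisomorphism by Grothendieck duality \cite[Ch.~VII]{Har}. Both commute with the face maps and the augmentation, by transitivity of traces. Hence
$$
\Tot(\varepsilon_{\bullet*}\K_{X_\bullet})\cong R\Homc(\DB_X,\omega_X^\bullet),
$$
and the right arrow is dual to $\OO_X\to\DB_X$. The formula for homology follows by tensoring with $\F$ and using (i).
\end{proof}

\section{Further properties of the polar complex}\label{sect-further}

\subsection{The Cousin complex and Du Bois singularities}

A variety with a hyperresolution is called {\it Du Bois} if $\OO_X\to\DB_X$ is a quasiisomorphism. In characteristic zero this is the usual notion.

\begin{corol}\label{corol-DB}
Suppose that $X$ has a hyperresolution, and consider the conditions:
\begin{itemize}
\item[(a)] $X$ is Du Bois;
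\item[(b)] $\Pc_X\subset\K_X$ is a quasiisomorphism;
\item[(c)] $\Pol_\bullet(X,\F)\subset H^0(X,\K_X\otimes\F)$ is a quasiisomorphism for every locally free $\F$.
\end{itemize}
Then (a) and (b) are equivalent, and they imply (c). If $X$ is quasi-projective, all three are equivalent.
\end{corol}
\begin{proof}
The complex $\DB_X$ has bounded coherent cohomology. So (a) and (b) are equivalent by Theorem~\ref{theor-main}(iii) and biduality. They imply (c) by Theorem~\ref{theor-main}(i).

Assume (c), with $X$ quasi-projective. The non-vanishing loci $X_g$ of sections $g\in H^0(X,\OO(r))$, $r>0$, form a basis of the topology. By quasi-coherence, the map $\Pc_X(X_g)\to\K_X(X_g)$ is the direct limit, under multiplication by $g$, of the maps in (c) for $\F=\OO(mr)$. Hence it is a quasiisomorphism, and (b) follows.
\end{proof}

In particular, \eqref{eq-smooth} holds as it stands, with $\omega_X$ the dualizing sheaf, on every Cohen--Macaulay Du Bois variety of pure dimension $d$. Over $\C$ this includes varieties with rational singularities \cite{Kov} and Cohen--Macaulay log canonical varieties \cite{KK}.

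\subsection{Proper varieties}

\begin{corol}
If $X$ is proper and has a hyperresolution, then $H_p(\Pol_\bullet(X,\F))$ is finite-dimensional and dual to $\Hb^p(X,\DB_X\otimes\F^\vee)$. In particular, for any proper complex variety,
$$
H_p(\Pol_\bullet(X))\cong\bigl({\rm Gr}_F^0H^p(X(\C),\C)\bigr)^\vee ,
$$
where $F$ is Deligne's Hodge filtration.
\end{corol}
\begin{proof}
Combine Theorem~\ref{theor-main}(iii) with Serre--Grothendieck duality. For the last statement use the isomorphism $\Hb^p(X,\DB_X)\cong{\rm Gr}^0_FH^p(X(\C),\C)$ of \cite{DB}.
\end{proof}

For smooth projective $X$ the last formula is the theorem of \cite{KRT}. A derivation of that case from the Hodge filtration on the Bloch--Ogus spectral sequence is given in \cite[Subsection 5.1]{GR}.

\subsection{Normal crossing pairs}

The following statement needs no resolution of singularities. For projective $X$ in characteristic zero it appears at the end of \cite[Subsection 4.5]{GR}.

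\begin{corol}
Let $X$ be a smooth variety of pure dimension $d$ over a perfect field, $D\subset X$ a simple normal crossing divisor, and $\F$ a locally free sheaf. Then
$$
H_p\bigl(\Pol_\bullet(X,\F)/\Pol_\bullet(D,\F|_D)\bigr)\cong H^{d-p}(X,\omega_X(D)\otimes\F).
$$
\end{corol}
\begin{proof}
Order the components of $D$, and let $D_m$ be the disjoint union of their $(m+1)$-fold intersections. Over each $K$-point of $D$, the complex of Definition~\ref{defin-hyper} is the augmented chain complex of a simplex. So $D_\bullet\to D$ is a hyperresolution. The Mayer--Vietoris sequence $0\to\OO_D\to\OO_{D_0}\to\OO_{D_1}\to\ldots$ is exact, so $D$ is Du Bois.

By Theorem~\ref{theor-main} and Corollary~\ref{corol-DB}, the quotient complex in the statement is quasiisomorphic to $H^0(X,(\K_X/\K_D)\otimes\F)$. Since $\K_D=\Homc(\OO_D,\K_X)$ and $\K_X$ consists of injectives, we have $\K_X/\K_D=\Homc(\OO_X(-D),\K_X)$. This is an injective resolution of $\omega_X(D)$ placed in homological degree $d$.
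\end{proof}

\end{document}
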